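\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\bx}{{\bf x}}
\newcommand{\bp}{{\bf p}}

\begin{document}

\title{Center vortices and the IR divergence of the ghost form factor:
two exact results}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

If center vortices are to make the Landau gauge ghost singular, two things
must happen: (i) they must drive the gauge-fixed ensemble to the Gribov
horizon; (ii) the resulting soft modes must be visible at small momenta.
Gribov~\cite{Gribov} tied confinement to a divergent ghost form factor
$F=p^2G(p)$, and Zwanziger~\cite{Zw} argued that the measure concentrates on
the horizon. Langfeld et al.~\cite{source} reported SU(2) lattice data
compatible with $F\sim p^{-2\kappa}$, $\kappa\approx0.5$. The divergence
appeared to persist at high temperatures and was lost upon vortex removal
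(see also~\cite{GLR}). Larger lattices have since favored a finite
$F(0)$~\cite{large}. At finite temperature, little change was seen for
SU(2)~\cite{CMM}, and a dependence on the center sector for SU(3)~\cite{PSO}.
Analytic results concern special fields: thin vortices lie on the
horizon~\cite{GOZ}, and certain smooth vortices carry zero modes~\cite{Maas}.
For the Wilson ensemble, concentration on the horizon has remained an
assumption with numerical support~\cite{CM,Ted}. To our knowledge, no
divergence of a ghost form factor has been proven there.

\vskip 0.2cm
We prove two such divergences for the SU(2) Wilson theory in the standard
lattice Landau gauge, without truncation. The first holds at every coupling
and temperature and for all Gribov copies. It concerns the form factor
maximized over sources of low momentum. The second concerns the usual
ensemble-averaged form factor at the first non-zero Matsubara frequency, in
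the high temperature limit. It has $\kappa=1$, an explicit residue, and
disappears upon vortex removal. Neither result determines $\kappa$ or the
running coupling $\alpha(0)$ for static plane waves at fixed coupling. We
fall short of that problem.

\vskip 0.2cm
The lattice is periodic, with $N\times L^3$ sites and $N\ge3$. Zero
temperature means $N=L$, and we then put $D=4$. At temperature $T=1/N$ we keep
$N$ fixed and put $D=3$. In that case a ``cube'' is a spatial cube times the
time circle, and the positive constants $c,C$ may depend on $N$. Links are
unit quaternions $U_e=U_{xy}=U_{yx}^*$, with $u_0=\re U=\frac12{\rm tr}\,U$.
They are distributed with normalized Haar measure times $e^{-S}$, where
$S=\beta\sum_P(1-\re U_P)$. A Gribov copy is a local minimum of
$E=\sum_e(1-\re U_e)$ on the orbit $U_{xy}\to g_xU_{xy}g_y^*$. Inserting
$g=e^{t\omega}$, with $\omega$ imaginary, gives the Faddeev-Popov form
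$Q(\omega)=(\omega,M\omega)=\sum_eq_e(\omega)$, where
\begin{align}
q_e(\omega)&=u_0\,(|\omega_x|^2+|\omega_y|^2)+2\,\re(\omega_xU_e\,\omega_y)
\label{q1}\\
&=(\omega_y-\omega_x)\cdot\im(U_e\,\omega_y-\omega_xU_e)\;.\label{q2}
\end{align}
At a local minimum, $0\le M\le16$. We define $(s,M^{-1}s)$ as the limit of
$(s,(M+\mu)^{-1}s)$ for $\mu\downarrow0$, possibly infinite. The
Cauchy-Schwarz inequality gives
\begin{equation}
(s,M^{-1}s)\;\ge\;(s,\omega)^2/Q(\omega)\;.\label{cs}
\end{equation}
We write $\hat p^2=\sum_\nu4\sin^2(p_\nu/2)$ for the eigenvalues of $-\Delta$.

For a single copy, let $F_{\max}(p_*)$ be the supremum of
$(s,M^{-1}s)/(s,(-\Delta)^{-1}s)$ over sources $s$ composed of momenta
$0<|\hat p|\le p_*$. At finite temperature these sources are static if
$p_*<2\sin(\pi/N)$. The relative distance to the horizon is
$1-\rho=\inf_\omega Q(\omega)/\|\nabla\omega\|^2$. This is the lattice
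version of the parameter of~\cite{CM}: dividing the interaction $M+\Delta$ by
$\rho$ puts the operator on the horizon. Clearly $F_{\max}\le1/(1-\rho)$.

\vskip 0.2cm
\noindent{\bf Theorem 1.} {\it Let $\beta\ge0$ and $p_*>0$. There is
$c=c(\beta,p_*)>0$ such that, for large $L$ and with probability at least
$1-e^{-L}$, every Gribov copy of the configuration satisfies}
\begin{equation}
\frac1{1-\rho}\;\ge\;F_{\max}(p_*)\;\ge\;
c\,\Bigl(\frac{\ln L}{\ln\ln L}\Bigr)^{2/D}.\label{thm1}
\end{equation}

The proof localizes the zero modes of~\cite{GOZ} in rare regions, in the
manner of Lifshitz~\cite{Lif}. The main task is to show that these modes
reach low momenta in every copy.

We first need a lattice form of Leung's instability argument for harmonic
maps into spheres~\cite{Leung}. Suppose that a copy obeys
$|U_{xy}-h_xh_y^*|\le r^{-2}$ in a cube $K$ of side $r\ge r_0$, for some unit
quaternions $h_x$. Put $v_e=\re h_xh_y^*$. We claim that
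\begin{equation}
\sum_{e\subset K/2}(1-v_e)\;\le\;C\,r^{D-2},\label{stab}
\end{equation}
where $K/2$ is the concentric cube of half the side. Choose $0\le f\le1$
equal to $1$ on $K/2$ and supported in the interior of $K$, with
$|\nabla f|\le C/r$. Let $t_0=1,t_1,t_2,t_3$ be the quaternion units. Then
\[
\sum_{i=0}^3|\im h_xt_i|^2=3\;,\qquad
\sum_{i=0}^3\re\bigl[\im(h_xt_i)\,h_xh_y^*\,\im(h_yt_i)\bigr]=-(2+v_e^2)\;.
\]
Since (\ref{q1}) is linear in $U$, it follows that
\[
0\le\sum_iQ\bigl(f\,\im ht_i\bigr)
\le\sum_e\bigl[3v_e(f_x-f_y)^2-2f_xf_y(1-v_e)(2-v_e)\bigr]+Cr^{D-2}.
\]
This proves (\ref{stab}).

Next, we fill a cube with vortices. Let $\ell$ be a large even integer, to be
fixed below, and let $R\ge4\ell$ be a multiple of $\ell$. Take a cube
$B=[0,3R)^D$ with central part $B_1=[R,2R)^D$, and let $|B_1|$ be the number
of sites in the latter. Divide each $(x_1,x_2)$-plane into $\ell\times\ell$
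cells. Put $z_e=-1$ on the links from $x_2\equiv\ell/2-1$ to
$x_2\equiv\ell/2$ (mod $\ell$) for which $\lfloor x_1/\ell+1/2\rfloor$ is
odd, and $z_e=1$ elsewhere. The plaquettes with $\prod z_e=-1$ are exactly the
central plaquettes of the cells. They form parallel vortex sheets. Suppose
that
\begin{equation}
|U_e-z_e|\le R^{-2}\qquad\mbox{for all links of }B,\label{event}
\end{equation}
and let $g$ transform $U$ into an arbitrary copy. That copy is within $R^{-2}$
of $V_e=z_e\,g_xg_y^*$ in $B$. We now write $v_e=\re V_e$.

Let $B_2$ be the $R/2$-neighborhood of $B_1$. On a cube without vortex
plaquettes, $z_e=\sigma_x\sigma_y$ with signs $\sigma_x$, so (\ref{stab})
applies with $h=\sigma g$. The links of $B_2$ at a distance between $r$ and
$2r$ from the nearest sheet are covered by $C(R/\ell)^2(R/r)^{D-2}$
half-cubes of this kind, with side of order $r$. Each dyadic value of $r$
therefore contributes at most $CR^D/\ell^2$ to $\sum(1-v_e)$. So do the links
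within a bounded distance of the sheets. Hence
\begin{equation}
\sum_{e\subset B_2}(1-v_e)\;\le\;C\,R^D\,\frac{\ln\ell}{\ell^2}\;.
\label{energy}
\end{equation}

The fields $\omega^a_x=g_xt_ag_x^*$, $a=1,2,3$, obey
$V_e\,\omega^a_y=\omega^a_xV_e$. By (\ref{q2}),
$|q_e(\omega^a)|\le4R^{-2}$. They are the columns of a rotation matrix $O_x$,
and for any two sites
\begin{equation}
|O_x-O_y|^2=8\bigl[1-(\re g_xg_y^*)^2\bigr]\label{rot}
\end{equation}
in the Euclidean matrix norm. Let $\psi=fO$, with columns $\psi^a$, where
$0\le f\le1$ equals $1$ on $B_1$, is supported in the interior of $B_2$, and
has $|\nabla f|\le C/R$. From (\ref{q1}), (\ref{energy}) and (\ref{rot}),
\begin{align}
Q(\psi^a)&=\sum_e\bigl[u_0(f_x-f_y)^2+f_xf_y\,q_e(\omega^a)\bigr]
\le CR^{D-2},\label{soft}\\
\|\nabla\psi\|^2&=\sum_e\bigl[3(f_x-f_y)^2+8f_xf_y(1-v_e^2)\bigr]
\le CR^D\,\frac{\ln\ell}{\ell^2}\;.\label{smooth}
\end{align}

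The vortices prevent $O$ from being constant. Each cell contains $\ell/2$
disjoint concentric square loops, and $\prod z_e=-1$ along each of them. Let
$\bar O$ be the mean of $O$ over the cell. Every loop has a link with
$v_e\le0$ or a site with $|O_x-\bar O|\ge1$. To see this, suppose that neither
occurs. By (\ref{rot}), signs $\sigma_x$ can be chosen so that all
$\sigma_xg_x$ on the loop lie within an angle $\pi/4$ of one of them. Then
$\sigma_x\sigma_y\re g_xg_y^*>0$, and $v_e>0$ forces $z_e=\sigma_x\sigma_y$.
This contradicts $\prod z_e=-1$.

Define the seminorm $[\psi]$ by
$[\psi]^2=\sum_{\rm cells}\sum_{x\in{\rm cell}}|\psi_x-\bar\psi|^2$, with the
sum over the $|B_1|/\ell^2$ cells of $B_1$. We have just shown that
\[
[\psi]^2+\sum_{e\subset B_1}(1-v_e)\;\ge\;|B_1|/(2\ell)\;.
\]
Let $\Pi$ project on the momenta $|\hat p|\le p_*$, so that
$\|\psi-\Pi\psi\|\le\|\nabla\psi\|/p_*$. By (\ref{energy}) and
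(\ref{smooth}), we can fix $\ell$, independently of $R$, so large that
\[
[\psi]^2\ge|B_1|/(4\ell)\;,\qquad\|\psi-\Pi\psi\|^2\le|B_1|/(16\ell)\;.
\]
The triangle inequality gives $[\Pi\psi]^2\ge|B_1|/(16\ell)$. The Poincar\'e
inequality in each cell then gives
$\|\nabla\Pi\psi\|^2\ge|B_1|/(16\ell^3)$. Choose the column $a$ which
contributes most, and take $s=-\Delta\Pi\psi^a$. For this source,
$(s,\psi^a)=(s,(-\Delta)^{-1}s)=\|\nabla\Pi\psi^a\|^2$. Thus (\ref{cs}) and
(\ref{soft}) yield
\begin{equation}
F_{\max}(p_*)\;\ge\;\|\nabla\Pi\psi^a\|^2/Q(\psi^a)\;\ge\;c\,R^2.
\label{R2}
\end{equation}

It remains to find such a cube. Each link belongs to six plaquettes. Given all
links outside $B$, the event (\ref{event}) therefore has a probability of at
least $cR^{-6}e^{-12\beta}$ per link, that is, at least
$q=\exp(-CR^D\ln R)$ in total. Let $R$ be the largest multiple of $\ell$ with
$q\ge1/L$. Then $R\ge c(\ln L/\ln\ln L)^{1/D}$. The lattice contains
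$n=\lfloor L/3R\rfloor^D$ disjoint cubes. The probability that (\ref{event})
fails in all of them is at most $(1-q)^n\le e^{-L}$ for large $L$. Together
with (\ref{R2}), this proves Theorem~1. $\Box$

The trial functions of different cubes are not coupled by $M$ or $\Delta$.
Keeping $R$ fixed and applying the min-max principle, we also obtain a
volume-independent statement. For small $\lambda$ and large $L$, the mean
number per site of eigenvalues of $(-\Delta)^{-1/2}M(-\Delta)^{-1/2}$ below
$\lambda$ is at least $\exp[-C\lambda^{-D/2}\ln(1/\lambda)]$. The spectrum of
this operator thus accumulates at zero, the question raised in~\cite{Ted}.

\vskip 0.2cm
We turn to the ensemble average at high temperatures, that is,
$\beta\to\infty$ at fixed $N\ge3$. Any $L\ge\beta$ is allowed, so the infinite
volume limit may be taken first. The gauge is now fixed to an absolute minimum
of $E$, chosen measurably. Let $G_\mu(p)$ be the expectation of $(M+\mu)^{-1}$
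in a normalized plane wave, averaged over colors and configurations. The ghost
propagator is $G=\lim_{\mu\downarrow0}G_\mu\ge G_\mu$, and $F=\hat p^2G$.
Vortex removal is the procedure of de~Forcrand and D'Elia~\cite{dFDE}: one
maximizes $\sum_e(\re U_e)^2$ over the orbit, multiplies each link by the sign
of its trace, and then fixes the Landau gauge. Both extrema are taken to be
absolute. We put $\vartheta=\pi/N$ and
\[
\lambda_0=4\cos\vartheta\,\sin^2(p_0/2)\;,\qquad
\lambda_\pm=2\cos\vartheta-2\cos(p_0\pm\vartheta)\;.
\]

\noindent{\bf Theorem 2.} {\it For each $\mu>0$, uniformly in $p=(p_0,\bp)$,
\begin{equation}
G_\mu(p)=\frac12\,\frac1{\hat p^2+\mu}
+\frac16\sum_{j=0,\pm}\frac1{\lambda_j+\hat\bp^2+\mu}+o(1)\label{thm2}
\end{equation}
as $\beta\to\infty$. Since $\lambda_-=0$ at $p_0=2\pi T$, it follows that
\begin{equation}
\liminf_{\beta\to\infty}F(2\pi T,\bp)\;\ge\;
\frac{4\sin^2(\pi/N)}{6\,\hat\bp^2}\;.\label{pole}
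\end{equation}
After vortex removal, $G_\mu(p)=1/(\hat p^2+\mu)+o(1)$ instead.}

\vskip 0.2cm
The proof starts from the gauge invariant content of the ensemble. Let $W_\bx$
be the Polyakov line. We show that
\begin{equation}
\langle1-\re U_P\rangle\to0\;,\qquad\langle|\im W_\bx|^2\rangle\to0\;.
\label{flat}
\end{equation}
The second limit is what the one-loop potential of Gross, Pisarski, Yaffe and
Weiss~\cite{GPY} predicts. We derive it uniformly in the volume by a box
decomposition of the type used by Chatterjee~\cite{Chat}. Let
\[
Z(\eta)=\int dU\,\exp\Bigl(-S+\eta\sum_\bx|\im W_\bx|^2\Bigr).
\]
Restricting all links to within $\beta^{-1/2}$ of unity gives
$Z(0)\ge\beta^{-CL^3}$. By Jensen's inequality,
$\langle S\rangle\le2\ln\langle e^{S/2}\rangle\le-2\ln Z(0)$. This proves the
first limit.

For the second, pack the lattice with $n=\lfloor L/R\rfloor^3$ cubes of side
$R=\lceil\ln^2\beta\rceil$. In each cube we use a tree gauge. We set to unity
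all temporal links except those from time $N-1$ to time $0$, and also the
links of a spatial comb (complete axial gauge) at time $0$, rooted at a corner
$o$. The remaining temporal links equal $W_\bx$. Up to a global rotation,
$W_o=e^{\varphi t_3}$. Write $W_\bx=e^{b_\bx}W_o$, with $b_o=0$, and write the
spatial links at time $\tau$ as $e^{a(\tau)}$. Collect $a$ and $b$ in one
vector $A$. For small $A$,
\[
1-\re U_P=\tfrac12|(d_\varphi A)_P|^2+O(\max|A_e|^3)\;,
\]
where $d_\varphi$ is the lattice curl with the temporal boundary condition
twisted by $W_o$. Following the tree, each $e^{A_e}$ is a product of at most
$CR$ conjugates of plaquettes or their inverses. Likewise, each $A_e$ is a
signed sum of at most $CR$ entries of $d_\varphi A$. Hence
\[
I(\varphi)=\int\prod_e\frac{d^3A_e}{2\pi^2}\;e^{-\beta\|d_\varphi A\|^2/2}
\]
converges, and each component of $A$ has variance at most $CR^2/\beta$ in this
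Gaussian measure. Also, $I(0)\ge\beta^{-CR^3}$.

Only the two color components orthogonal to $t_3$ depend on $\varphi$.
Combined into one complex field, they contribute
\[
\sum_{\tau=0}^{N-1}\|{\rm curl}\,a(\tau)\|^2
+\sum_{\tau=0}^{N-2}\|a(\tau+1)-a(\tau)\|^2
+\|e^{2i\varphi}a(0)-a(N-1)-\nabla b\|^2
\]
to $\|d_\varphi A\|^2$. Split each $a(\tau)$ into a gradient and its
orthogonal complement, the transverse part. The tree condition makes $a(0)$ a
bijective linear function of its transverse part, independently of $\varphi$.
Integrating over $b$, and then over the gradients at $\tau=N-1,\dots,1$, gives
factors which do not depend on $\varphi$. There remain
$3R^2(R-1)-(R^3-1)\ge R^3$ transverse modes, with eigenvalues
$\nu_k\in(0,12]$ of ${\rm curl}^T{\rm curl}$. Each is an oscillator on a
twisted circle, with determinant
\[
\prod_{m=0}^{N-1}\Bigl(\nu_k+2-2\cos\frac{2\pi m+2\varphi}N\Bigr)
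=2\cosh Nw_k-2\cos2\varphi\;,
\]
where $2\cosh w_k=2+\nu_k$. Therefore
\begin{equation}
\frac{I(\varphi)}{I(0)}
=\prod_k\Bigl(1+\frac{2\sin^2\varphi}{\cosh Nw_k-1}\Bigr)^{-1}
\le e^{-\eta R^3\sin^2\varphi}\label{det}
\end{equation}
for some $\eta=\eta(N)\in(0,1]$, which we now fix.

To bound $Z(\eta)$ from above, drop all plaquettes not contained in a cube. In
one cube, the fields with action above $C_1R^3\ln\beta$ contribute at most
$e^{R^3}\beta^{-C_1R^3}\le I(0)$, if $C_1$ is large. All other fields have
$|A_e|\le\beta^{-2/5}$ for large $\beta$. For them, the action differs from
its quadratic part by $O(R^3\beta^{-1/5})=o(1)$, and
$\sum_\bx|\im W_\bx|^2=R^3\sin^2\varphi+o(1)$. By (\ref{det}), the cube
contributes at most $3I(0)$ in total. At most $3RL^2$ spatial sites lie
outside the cubes, so
\[
Z(\eta)\le(3I(0))^n\,e^{3RL^2}.
\]

To bound $Z(0)$ from below, impose the tree gauges in all cubes at once.
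Restrict each $W_o$, and each link not contained in a cube, to within
$\beta^{-1/2}$ of unity. Restrict the components of $A$ to modulus at most
$\beta^{-1/2}$ on the surface of each cube, and at most $\beta^{-2/5}$ inside.
Each plaquette not contained in a cube then has bounded action. There are at
most $C(nR^2+RL^2)$ such plaquettes and links. Inside a cube, the action is
$\beta\|d_0A\|^2/2+o(1)$, and the Haar density tends to the flat one.
\v{S}id\'ak's inequality~\cite{Sidak} states that
${\rm Prob}(|X_i|\le x_i\ \forall i)\ge\prod_i{\rm Prob}(|X_i|\le x_i)$ for
any centered Gaussian vector. With the variance bound above, our restrictions
on $A$ thus have Gaussian probability at least $(c/R)^{CR^2}$. Hence
\[
Z(0)\ge I(0)^n\,\beta^{-C(nR^2+RL^2)}.
\]
Jensen's inequality now gives
\[
\eta\,\langle|\im W_\bx|^2\rangle\le L^{-3}\ln\frac{Z(\eta)}{Z(0)}
\le C\Bigl(\frac1R+\frac RL\Bigr)\ln\beta\;\to\;0\;,
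\]
which completes the proof of (\ref{flat}).

The next step identifies the gauge-fixed field. Let $U_\tau$ be the temporal
links at $\bx$, and put $\theta_\bx=\arccos\re W_\bx$. The unit quaternions
$\chi_\tau=U_0\cdots U_{\tau-1}$ obey $\chi_{\tau+N}=W_\bx\chi_\tau$. With
this boundary condition, the lowest eigenvalue of the Laplacian on the circle
is $2-2\cos(\theta_\bx/N)$. In every gauge, therefore,
\begin{equation}
\sum_\tau(1-\re U_\tau)=\tfrac12\sum_\tau|\chi_{\tau+1}-\chi_\tau|^2
\;\ge\;N\bigl(1-\cos(\theta_\bx/N)\bigr)=:\epsilon_\bx\;.\label{line}
\end{equation}
For a matching upper bound, pack the lattice with cubes of a fixed side $r$.
In each cube, impose the tree gauge and then apply $g_\tau=Y^{-\tau}$, where
$Y$ is an $N$-th root of $W_o$ of angle $\theta_o/N$. If the plaquettes of the
cube were trivial, its spatial links would now equal $1$ and its temporal
links $Y$. In general, the deviations are at most $C_r\sum|U_P-1|$, summed
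over the cube. The same bound holds for $|\theta_\bx-\theta_o|$. Hence
\[
E_{\min}\le\sum_\bx\epsilon_\bx+C\,(L^3/r+rL^2)+C_r\sum_P|U_P-1|\;.
\]
Letting first $\beta$ and then $r$ tend to infinity, we find
\begin{equation}
L^{-3}\Bigl\langle E_{\min}-\sum_\bx\epsilon_\bx\Bigr\rangle\to0\;.
\label{excess}
\end{equation}

Now view the gauge-fixed configuration from a uniformly chosen site. By
compactness, its distribution has weak limit points on
$\mathbb Z_N\times\mathbb Z^3$. In any of them, (\ref{line}) and
(\ref{excess}) force all spatial links to equal $1$, and equality to hold in
(\ref{line}). By (\ref{flat}), all plaquettes are trivial, so the temporal
links do not depend on $\bx$. Moreover, $W=\pm1$. The center symmetry of the
Wilson measure gives each sign the probability $1/2$.

For $W=1$, all links equal $1$. For $W=-1$, equality in (\ref{line}) means
that $\chi_\tau=\cos\vartheta\tau+\xi\sin\vartheta\tau$ for some quaternion
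$\xi$. The functions $1$, $\cos2\vartheta\tau$ and $\sin2\vartheta\tau$ are
linearly independent for $N\ge3$. Thus $|\chi_\tau|=1$ forces $\xi$ to be an
imaginary unit, and $U_\tau=e^{\vartheta\xi}$. In this field, (\ref{q1}) is
diagonal in momentum space. The eigenvalue is $\lambda_0+\hat\bp^2$ for the
color direction $\xi$, and $\lambda_\pm+\hat\bp^2$ for the two circular
polarizations orthogonal to it. (It is well known that this constant field
lies on the horizon, see e.g.~\cite{vB}.)

To pass to the propagator, expand
\[
(M+\mu)^{-1}=\sum_{k\ge0}\frac{(16-M)^k}{(16+\mu)^{k+1}}\;.
\]
Since $0\le M\le16$, the series converges in norm, uniformly in the
configuration and the volume. The plane wave expectation of the $k$-th term is
the average over sites of a polynomial in the links within distance $k+1$. Its
coefficients are trigonometric polynomials in $p$. It therefore converges,
uniformly in $p$, to its value in the limiting ensemble. The color trace does
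not depend on $\xi$, so all limit points give the same value. Summing the
series yields (\ref{thm2}). Using $G\ge G_\mu$ and letting $\mu\downarrow0$
after $\beta\to\infty$ yields (\ref{pole}).

Finally, consider vortex removal. By (\ref{flat}), the tree gauge brings all
links of a cube of fixed side close to $\pm1$ in the mean. Letting the side
grow as before, we see that the mean of $1-(\re U_e)^2$ tends to zero in the
maximal center gauge. After the signs are removed, the mean of $1-\re U_e$
tends to zero, and Landau gauge fixing can only lower it. The only limit point
is then $U=1$, and the same series gives the free propagator. This proves
Theorem~2. $\Box$

\vskip 0.2cm
Both divergences have the same origin, which can be read off from (\ref{q2}).
Center flux is invisible to the adjoint covariant derivative, so the second
factor can be made small. The Landau gauge, however, responds to the flux with
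a rotating color frame, so the ordinary gradient is not small. In Theorem~1,
the flux belongs to vortex sheets spanning a rare region. The proof used only
that the action changes by a bounded amount per link. It therefore applies
equally to a theory in a Higgs phase, and reaching the horizon is not a
criterion for confinement. Because the regions are rare, the result is also
compatible with the finite plane wave average seen in~\cite{large}.

In Theorem~2, the center element sits in the Polyakov line and acts on the
whole volume, so the soft modes survive the average. The pole comes entirely
from the sector $W=-1$, and a simulation confined to $W=+1$ will miss it. At
$p_0=0$, the right-hand side of (\ref{thm2}) is the free propagator. For fixed
$\mu$, the static enhancement reported in~\cite{source} therefore disappears
as $T\to\infty$ at any fixed $\bp/T$. Whether it remains finite as $\bp\to0$
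at fixed temperature is not decided by these arguments.

\begin{thebibliography}{99}
\bibitem{Gribov} V.N.~Gribov, Nucl.\ Phys.\ B 139 (1978) 1.
\bibitem{Zw} D.~Zwanziger, Nucl.\ Phys.\ B 378 (1992) 525;
B 412 (1994) 657.
\bibitem{source} K.~Langfeld, J.C.R.~Bloch, J.~Gattnar, H.~Reinhardt,
A.~Cucchieri and T.~Mendes, {\it Vortex induced confinement and the IR
properties of Green functions}, Confinement V, Gargano (2002).
\bibitem{GLR} J.~Gattnar, K.~Langfeld and H.~Reinhardt,
Phys.\ Rev.\ Lett.\ 93 (2004) 061601.
\bibitem{large} A.~Cucchieri and T.~Mendes, arXiv:0804.2371;
I.L.~Bogolubsky, E.-M.~Ilgenfritz, M.~M\"uller-Preussker and A.~Sternbeck,
Phys.\ Lett.\ B 676 (2009) 69.
\bibitem{CMM} A.~Cucchieri, A.~Maas and T.~Mendes,
Phys.\ Rev.\ D 75 (2007) 076003.
\bibitem{PSO} V.~Paiva, P.J.~Silva and O.~Oliveira, arXiv:2307.08662.
\bibitem{GOZ} J.~Greensite, \v{S}.~Olejn\'{\i}k and D.~Zwanziger,
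hep-lat/0407032.
\bibitem{Maas} A.~Maas, hep-th/0511307.
\bibitem{CM} A.~Cucchieri and T.~Mendes, arXiv:1308.1283.
\bibitem{Ted} D.G.~Tedesco, arXiv:2607.14425.
\bibitem{Lif} I.M.~Lifshitz, Adv.\ Phys.\ 13 (1964) 483.
\bibitem{Leung} P.F.~Leung, {\it On the stability of harmonic maps},
Lecture Notes in Math.\ 949 (1982) 122.
\bibitem{dFDE} P.~de~Forcrand and M.~D'Elia,
Phys.\ Rev.\ Lett.\ 82 (1999) 4582.
\bibitem{GPY} D.J.~Gross, R.D.~Pisarski and L.G.~Yaffe,
Rev.\ Mod.\ Phys.\ 53 (1981) 43; N.~Weiss, Phys.\ Rev.\ D 24 (1981) 475.
\bibitem{Chat} S.~Chatterjee, J.\ Funct.\ Anal.\ 271 (2016) 2944.
\bibitem{Sidak} Z.~\v{S}id\'ak, J.\ Amer.\ Statist.\ Assoc.\ 62 (1967) 626.
\bibitem{vB} P.~van~Baal, Nucl.\ Phys.\ B 369 (1992) 259.
\end{thebibliography}

\end{document}
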